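\documentclass[11pt, draftclsnofoot, onecolumn]{IEEEtran}

\usepackage{amssymb,amsthm,amsmath,cite}
\DeclareMathOperator{\rk}{rk}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ob}{\mathcal{O}}
\newtheorem{myprop}{Proposition}
\newtheorem{myremark}{Remark}
\newtheorem{mydef}{Definition}
\newtheorem{mylemma}{Lemma}

\begin{document}
\title{MISO Networks with Imperfect CSIT: The Optimal DoF Region via Noise-Floor Control}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Topological Rate-Splitting (TRS), due to Hao and Clerckx, gives an achievable Degrees-of-Freedom (DoF) region for the $K$-cell multiple-input-single-output interference channel in which every link has its own quality of channel state information at the transmitter (CSIT). We determine the optimal DoF region, for every $K$ and all qualities, when the fading is i.i.d.\ and the transmitters know the directions of the channel estimates. The region is described by the entropies of a number of random variables that depends only on $K$. Three further results hold whether the transmitters know these directions or the entire estimates. Firstly, the worst-case ratio of the optimal sum DoF to that of TRS is $K^{1/2+o(1)}$. Secondly, membership in the DoF region is undecidable, so the entropies cannot be replaced by a computable list of linear inequalities. Thirdly, we find the optimal sum DoF in closed form for regular bipartite networks with equal qualities, and for some rings with two qualities.
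\end{abstract}

\section{Introduction}\label{sec:intro}
A transmitter that zero-forces along an imperfect channel estimate leaves some interference behind. Rate-splitting (RS) keeps a private stream weak enough for this interference to be harmless, and spends the remaining power on a stream that all users decode \cite{Yang}. In the multiple-input-single-output (MISO) broadcast channel nothing more is needed. The aligned image sets bound of Davoodi and Jafar \cite{AIS} shows that RS attains the optimal sum Degrees-of-Freedom (DoF), and Piovano and Clerckx \cite{PC} extended this to the whole DoF region.

The $K$-cell MISO interference channel (IC) is harder, since the quality of the channel state information at the transmitter (CSIT) may differ on all $K(K-1)$ interference links. For this setting Hao and Clerckx \cite{HC} introduced Topological RS (TRS), in which several layers of common messages are decoded by different groups of users. They derived the DoF region of TRS, expressed its sum DoF through fractional packing, and left the optimal region and sum DoF open. We know of no later solution. Aligned image sets have produced sum-set inequalities \cite{Sumset} and tight bounds for symmetric channels \cite{SymK,SymMIMO}, but not a characterization for arbitrary qualities.

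Qualities in $\{0,1\}$ already include topological interference management (TIM) \cite{TIM} with coherence time one. For that problem, Naderializadeh and Avestimehr \cite{NA} designed retransmission schemes governed by a matching condition. Together with El Gamal, they analyzed linear schemes through the matroid union theorem \cite{NEA}. Davoodi and Jafar \cite{Coherence} determined when half a DoF per user is achievable. Schemes that combine TIM with treating interference as noise \cite{TIN} were studied in \cite{TIMTIN}.

Our starting point is that every code, linear or not, has a hidden \emph{noise floor} for each user and each channel use. In effect, the user resolves the interference above this floor and loses everything below it. The main contributions are as follows.

\subsubsection{Optimal DoF region}
We treat the floors as design variables and call the resulting scheme Floor-controlled RS (FRS). Proposition \ref{prop:main} shows that FRS attains the optimal DoF region for all $K$ and all qualities when the transmitters know the directions of the estimates. The formula is a multi-level, entropic counterpart of the matroid union formula used in \cite{NEA}. If the entire estimates are known, Proposition \ref{prop:outer} gives an outer bound. It is tight for qualities in $\{0,1\}$, and it extends all the results below to that stronger CSIT.

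\subsubsection{The loss of TRS}
The optimal sum DoF exceeds that of TRS by a factor $O(\sqrt{K\log K})$ at most. For every $\varepsilon>0$ there are networks in which TRS has bounded sum DoF while FRS achieves $K^{1/2-\varepsilon}$ (Proposition \ref{prop:gap}). These networks build on graphs of Alon, Moitra and Sudakov \cite{AMS}.

\subsubsection{Undecidability}
The random variables in our formula have unbounded alphabets. Using a theorem of Yashfe \cite{Yashfe}, we show that no algorithm decides membership in the DoF region (Proposition \ref{prop:undec}). For wired networks, undecidability of network coding was proved by Li \cite{Li}.

\subsubsection{Results in realistic scenarios}
For a ring with an even number of cells and common quality $a$, the optimal sum DoF is $K\max\{\frac{1+2a}{3},\frac12+\frac a6\}$. We also identify cases in which the ring schemes of \cite{HC} are optimal (Proposition \ref{prop:ring}).

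Sections \ref{sec:SM} and \ref{sec:pre} describe the model and the benchmark schemes. Section \ref{sec:FRS} states the general results, Section \ref{sec:real} treats realistic scenarios, and Section \ref{sec:conc} concludes. The proofs are in the Appendix.

Notations: $\log$ is to base $2$ and $(x)^+=\max(x,0)$. Inequalities between vectors, the minimum $\wedge$, the maximum $\vee$, and the addition of a scalar to a vector are taken entrywise. Unless stated otherwise, implied constants depend only on $K$.

\section{System Model}\label{sec:SM}
\subsection{$K$-cell Interference Channel}
There are $K\ge2$ transmitters with $K$ antennas each and $K$ single-antenna users. In channel use $t$, user $k$ receives
\begin{equation}
y_k(t)=\sum_{j=1}^K g_{kj}\,\mathbf h_{kj}^H(t)\,\mathbf s_j(t)+n_k(t),
\end{equation}
where the noise is i.i.d.\ $\mathcal{CN}(0,1)$. The constants $g_{kj}\in\{0,1\}$, with $g_{kk}=1$, indicate which links are present. Transmitter $k$ has average power at most $P$ and holds only the message $M_k$ of user $k$. The messages are independent and uniform. The users know the channels and their estimates. The DoF region is the closure of the set of limits $\lim_{P\to\infty}(R_1,\dots,R_K)/\log P$ of achievable rate tuples.

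\subsection{CSIT Quality Topology}
We use the Gaussian error model
\begin{equation}
\mathbf h_{kj}=\hat{\mathbf h}_{kj}+\tilde{\mathbf h}_{kj},\quad
\hat{\mathbf h}_{kj}\sim\mathcal{CN}(0,(1-\sigma_{kj}^2)\mathbf I),\quad
\tilde{\mathbf h}_{kj}\sim\mathcal{CN}(0,\sigma_{kj}^2\mathbf I),\quad
\sigma_{kj}^2=\tfrac12P^{-a_{kj}}.
\end{equation}
All these vectors are independent, also across channel uses. The CSIT quality topology is $\mathcal A=\{a_{kj}\}_{k\ne j}$, with $a_{kj}\in[0,1]$. We put $a_{kj}=1$ if $g_{kj}=0$. The qualities of the direct links are arbitrary and will play no role.

The definition of CSIT quality in \cite{HC}, and the precoders used there, depend on $\hat{\mathbf h}_{kj}$ only through the complex line that it spans. We therefore distinguish two cases.
\begin{itemize}
\item With \emph{direction CSIT}, the transmitters know these lines, as under direction feedback. The DoF region is $\D_{dir}$ and the optimal sum DoF is $d_{s,dir}$.
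\item With \emph{vector CSIT}, they know the vectors $\hat{\mathbf h}_{kj}$. We then write $\D_{vec}\supseteq\D_{dir}$ and $d_{s,vec}$.
\end{itemize}
Our converses let every transmitter know the CSIT of all links in advance. Our scheme uses only the current directions of a transmitter's own outgoing links.

\section{Preliminaries}\label{sec:pre}
We recall the benchmarks for a fully connected network. Both choose a set $\mathcal S$ of active users and private power exponents $p_k\in[0,1]$, $k\in\mathcal S$.

\subsection{ZFBF with power control}
Zero-forcing beamforming (ZFBF) with powers $P^{p_k}$ gives user $k\in\mathcal S$ the DoF
\begin{equation}\label{eq:ZF}
d_k^0=\Big(p_k-\max_{j\in\mathcal S\setminus k}(p_j-a_{kj})^+\Big)^+ .
\end{equation}
Its best sum DoF is denoted by $d_{s,ZF}$.

\subsection{Topological Rate-Splitting}
Let $\alpha_1<\dots<\alpha_J$ be the distinct qualities within $\mathcal S$ that exceed $\max_kp_k$, and let $\alpha_{J+1}=1$. TRS \cite[Proposition 2]{HC} adds to \eqref{eq:ZF} common parts $d_k^1,\dots,d_k^{J+1}\ge0$ such that
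\begin{equation}\label{eq:TRS}
d_k^i+\sum_{j\in\mathcal S\setminus k:\ a_{kj}<\alpha_i}d_j^i\le\alpha_i-\alpha_{i-1},\qquad k\in\mathcal S,\ 1\le i\le J+1.
\end{equation}
For user $k$, the symbol $\alpha_0$ stands for $\ell_k=\max\{p_k,\max_{j\in\mathcal S\setminus k}(p_j-a_{kj})\}$. The best sum DoF over all choices is $d_{s,TRS}$, and $d_{s,TRS}\ge d_{s,ZF}\ge1$.

\section{Floor-Controlled Rate-Splitting}\label{sec:FRS}
\subsection{Toy Example}
Let $K=3$, $a_{12}=0$ and $a_{13}=a_{23}=\frac12$, and let the other qualities be $1$. We use four symbols, each carrying DoF $\frac12$. Transmitter $1$ sends one at power $P$, transmitter $2$ sends one at power $P^{1/2}$, and transmitter $3$ sends two, at powers $P$ and $P^{1/2}$. All are zero-forced at the unintended users, except that the strong symbol of transmitter $3$ is also beamed at user $2$.

User $3$ sees no interference. User $2$ decodes and removes the strong symbol, and then decodes its own. User $1$ receives both interferers at power $P^{1/2}$ and accepts this as its noise floor. The DoF tuple is $(\frac12,\frac12,1)$. Its sum $2$ is optimal by the pairwise bound $d_k+d_j\le1+a_{kj}$, derived in Section \ref{sec:outer}.

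TRS achieves at most $\frac32$. For $|\mathcal S|\le2$ this follows from the pairwise bound. If all users are active and $\max_kp_k\ge\frac12$, the private parts total at most $\ell_1+\frac12$, and the common parts total at most $1-\ell_1$. If $\max_kp_k<\frac12$, the layer above level $\frac12$ carries at most $\frac12$. Below that level, users $1$ and $2$ share at most $\frac12$, and user $3$ has at most $\frac12$.

\subsection{Building the Transmission Block}
The general scheme also lets the floors vary in time, and lets a transmitter send dependent symbols at different times.

\begin{mydef}\label{def:block}
A \emph{block} consists of the following data.
\begin{enumerate}
\item A scale $c>0$ and a finite set $\mathcal T$ of \emph{states}, with positive weights $\lambda_\tau$ summing to $1$. For $u\in\mathbb R^{\mathcal T}$ we write $\av u=\sum_\tau\lambda_\tau u_\tau$.
\item For each user $k$, a \emph{floor} $r_k\in[0,1]^{\mathcal T}$.
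\item For each transmitter $j$ and each state, finitely many \emph{layers}. A layer has a \emph{level} $p\in[0,1]$ and a finite-valued random \emph{content} $w$. For each $k\ne j$ it also has a \emph{beam symbol} $v_k$, which is a function of $w$ and is constant if $g_{kj}=0$.
\end{enumerate}
The contents of one transmitter have an arbitrary joint law. Different transmitters are independent.
\end{mydef}

A layer of transmitter $j$ presents \emph{items} to the users. To user $j$ it presents $w$ at level $p$. To user $k\ne j$ it presents $v_k$ at level $p$, and $w$ at level $p-a_{kj}$. The last item is the leakage that survives zero-forcing. For $u\ge0$, let $\Ob_{kj}(u)$ collect, over all states $\tau$, the items that $j$ presents to $k$ at levels strictly above $u_\tau$. Put $F_{kj}(u)=cH(\Ob_{kj}(u))$ and $F_j=F_{jj}$, and define
\begin{equation}\label{eq:delta}
\delta_k=\min_{r_k\le u\le1}\Big\{F_k(u)+\av{u-r_k}-\sum_{j\ne k}\big[F_{kj}(r_k)-F_{kj}(u)\big]\Big\}.
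\end{equation}
Only finitely many $u$ matter, since each $u_\tau$ can be lowered to an item level or to the floor without changing any $\Ob_{kj}(u)$. Let $\D_{FRS}$ be the closure of the set of tuples that satisfy $0\le d_k\le\delta_k$ for all $k$, for some block.

\begin{myprop}\label{prop:main}
For every $K$, every network topology and every $\mathcal A$,
\[
\D_{dir}=\D_{FRS}.
\]
It suffices to use blocks with $K^{O(K)}$ states, where the implied constant is absolute, and with $K$ layers per transmitter and state.
\end{myprop}
\begin{proof}
See Appendices A, B and C.
\end{proof}

TRS corresponds to one state, independent contents, and beam symbols that are either constant or equal to the content. In examples we use the following consequence of \eqref{eq:delta}: we have $\delta_k=F_k(r_k)$ whenever
\begin{equation}\label{eq:hall}
\sum_{j=1}^K\big[F_{kj}(r_k)-F_{kj}(u)\big]\le\av{u-r_k}\qquad\text{for all }r_k\le u\le1.
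\end{equation}
In words, the information hidden by raising the floor to $u$ must fit between $r_k$ and $u$.

\subsection{Outer Bound with Vector CSIT}\label{sec:outer}
Define $\bar\D$ in the same way as $\D_{FRS}$, with $\delta_k$ replaced by
\begin{equation}\label{eq:bardelta}
\bar\delta_k=\min_{r_k\le u\le1}\Big\{F_k(u)+\av{u-r_k}-\sum_{j\ne k}\big[F_j(u\wedge(r_k+a_{kj}))-F_j(u)\big]\Big\}.
\end{equation}

\begin{myprop}\label{prop:outer}
We always have $\D_{FRS}\subseteq\D_{vec}\subseteq\bar\D$. The three regions coincide if all qualities lie in $\{0,1\}$.
\end{myprop}
\begin{proof}
See Appendix D.
\end{proof}

The brackets in \eqref{eq:bardelta} are nonnegative. Evaluating the expression at $1$ and at $r_k\vee(u\wedge1)$ shows that $d_k\le\bar\delta_k$ implies
\begin{align}
&d_k+\av{r_k}+\sum_{j\ne k}F_j(r_k+a_{kj})\le1,\label{eq:load}\\
&d_k\le F_k(u)+\av{((u\wedge1)-r_k)^+}\qquad\text{for every }u\ge0.\label{eq:cut}
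\end{align}
For instance, \eqref{eq:load} for user $k$ and \eqref{eq:cut} for user $j$ with $u=r_k+a_{kj}$ give $d_k+d_j\le1+a_{kj}$.

\begin{myremark}
If every interference link that is present has quality $0$, one transmit antenna suffices. The proof in Appendix A then works with each content sent once from that antenna, at its own level. Hence $\D_{FRS}$ is also the DoF region of single-antenna TIM under i.i.d.\ Rayleigh fading.
\end{myremark}

\subsection{Sum DoF from Graph Theory Perspective}
\begin{myprop}\label{prop:gap}
Consider fully connected networks.
\begin{enumerate}
\item For every $K$ and $\mathcal A$, we have $d_{s,vec}\le1+\sqrt{10\,d_{s,ZF}\,K\ln K}$.
\item For every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that, for all large $K$, some $\mathcal A$ with qualities in $\{0,1\}$ has $d_{s,TRS}\le C_\varepsilon$ and $d_{s,dir}\ge K^{1/2-\varepsilon}$.
\end{enumerate}
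Hence, under either kind of CSIT, the largest ratio of the optimal sum DoF to $d_{s,TRS}$ is $K^{1/2+o(1)}$.
\end{myprop}
\begin{proof}
See Appendix E.
\end{proof}

The scheme in the second part lets $\sqrt K$ users transmit at once, regardless of interference. Each interfering symbol is later sent again to the user it disturbed. This costs little because many such retransmissions can share one channel use.

\subsection{Undecidability}
\begin{myprop}\label{prop:undec}
No algorithm decides, given a fully connected network with qualities in $\{0,1\}$ and a rational tuple $(d_1,\dots,d_K)$, whether the tuple lies in $\D_{dir}=\D_{vec}$.
\end{myprop}
\begin{proof}
See Appendix F.
\end{proof}

The regions of ZFBF, RS and TRS are finite unions of polyhedra that can be computed from $\mathcal A$. Proposition \ref{prop:undec} excludes any general formula of that kind for the optimal region.

\section{Realistic Scenarios}\label{sec:real}
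Closed forms do exist for structured networks. Call a network \emph{$\Delta$-regular} if $(g_{kj})_{k\ne j}$ is the adjacency matrix of an undirected $\Delta$-regular graph, $\Delta\ge1$. The realistic scenario of \cite{HC} is a ring, so $\Delta=2$, in which the two interference links into each user have qualities $a\le b$.

\begin{myprop}\label{prop:ring}
\mbox{}
\begin{enumerate}
\item Let all interference links of a $\Delta$-regular network have quality $a$. If the graph is bipartite, or if $a\ge\frac{\Delta-1}{2\Delta-1}$, then
\begin{equation}\label{eq:regular}
d_{s,dir}=d_{s,vec}=K\max\Big\{\frac{1+\Delta a}{\Delta+1},\ \frac12+\frac{a}{2(\Delta+1)}\Big\}.
\end{equation}
\item In the ring with qualities $\frac13\le a\le b$, we have $d_{s,vec}\le\frac K3(1+a+b)$.
\item In the cyclic ring, where $a_{k,k+1}=a$ and $a_{k,k-1}=b$, we have $d_{s,dir}=d_{s,vec}=\frac K3(1+\frac{3a}2+\frac b2)$ whenever $\frac12\le a\le b$.
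\end{enumerate}
\end{myprop}
\begin{proof}
See Appendix G.
\end{proof}

By \cite[Proposition 5]{HC}, TRS attains the value in the third part. When $3$ divides $K$, it also attains the bound in the second part for the best arrangement of the qualities. TRS is therefore optimal in those cases.

With poor CSIT, floor control does better. For even $K$, the scheme behind the second term of \eqref{eq:regular} achieves $K(\frac12+\frac a6)$ for every $b\ge a$. If $a>0$ and $2a+b<1$, this exceeds both values found in \cite{HC} for the cyclic ring, namely $\frac K3(1+\frac{3a}2+\frac b2)$ for TRS and $\frac K2$ for ZFBF.

\section{Conclusion}\label{sec:conc}
Rate-splitting with time-varying floors and dependent layers attains the whole DoF region of the $K$-cell MISO IC with direction CSIT. Its largest gain over TRS is $K^{1/2+o(1)}$, and membership in the region is undecidable in general.

Two limits should be noted. With vector CSIT and general fractional qualities, we have only the two bounds of Proposition \ref{prop:outer}. Beams from different transmitters then add with known coefficients, which may allow further alignment. Also, the converses rely on the channel changing at every use. Longer coherence times can enlarge the region \cite{Coherence}.

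\section*{Appendix}
Both directions of Proposition \ref{prop:main} use the following standard bound.

\begin{mylemma}\label{lem:jensen}
Let $X$ be finite-valued, and let $X$, $G$ and $\mathbf n\sim\mathcal{CN}(0,\mathbf I_n)$ be independent. Put $\mathbf y=\mu(X,G)+\mathbf n$, and let $X'$ be an independent copy of $X$. Then
\[
I(X;\mathbf y|G)\ge-\E_X\log\E_{X',G}\,e^{-\|\mu(X,G)-\mu(X',G)\|^2/2}-n .
\]
\end{mylemma}
\begin{proof}
With $\mathbf D=\mu(X,G)-\mu(X',G)$, we have $h(\mathbf y|G)=-\E\log\E_{X'}\pi^{-n}e^{-\|\mathbf D+\mathbf n\|^2}$. Move the expectations over $\mathbf n$ and $G$ inside the logarithm by Jensen's inequality. Then use $\E_{\mathbf n}e^{-\|\mathbf D+\mathbf n\|^2}=2^{-n}e^{-\|\mathbf D\|^2/2}$ and subtract $h(\mathbf n)=n\log(\pi e)$.
\end{proof}

We also use the following fact. If a complex variable $D$ has an independent summand whose density is at most $f$, then $\E e^{-|D|^2/2}\le2\pi f$.

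\subsection{Proof of Proposition \ref{prop:main}: Achievability}
Fix a block with all $\delta_k\ge0$. In this subsection, constants may depend on the block. Since $\delta_k$ is continuous in the weights, we may assume that all $n\lambda_\tau$ are integers for some $n$. A \emph{frame} consists of $n$ channel uses, of which $n\lambda_\tau$ are in state $\tau$. The input $X_j$ of transmitter $j$ to a frame is $N=\lfloor cn\log P\rfloor$ independent copies of its collection of contents. Let $X=(X_1,\dots,X_K)$.

Let $\mathbf b_{kj}(t)$ be a unit vector orthogonal to $\hat{\mathbf h}_{lj}(t)$ for all $l\ne k$, chosen from those directions alone. Transmitter $j$ sends
\begin{equation}
\mathbf s_j(t)=\kappa\sum_{k=1}^K\mathbf b_{kj}(t)\sum_{z}P^{q(z)/2}\,\varphi_{t,z}(z^N).
\end{equation}
The inner sum runs over the items $z$ that $j$ presents to $k$ in the current state. Here $q(z)$ is the level of $z$, and $z^N$ is its sequence of $N$ values. Every pair $(t,z)$ has its own random map $\varphi_{t,z}$. All values of all these maps are independent and uniform on the unit disc, and they are known to all terminals. A small constant $\kappa$ ensures the power constraint.

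The gain $\mathbf h_{kj}^H\mathbf b_{kj}$ is $\mathcal{CN}(0,1)$, and $\mathbf h_{kj}^H\mathbf b_{lj}$ is $\mathcal{CN}(0,\sigma_{kj}^2)$ for $l\ne k$. So with probability tending to $1$, throughout the frame,
\begin{equation}\label{eq:good}
(\log P)^{-1}\le|\mathbf h_{kj}^H\mathbf b_{kj}|\le\log P,\qquad |\mathbf h_{kj}^H\mathbf b_{lj}|\le P^{-a_{kj}/2}\log P\quad(l\ne k).
\end{equation}
Fix such channels. In state $\tau$, user $k$ adds Gaussian noise to bring the noise variance to $P^{r_{k,\tau}}$, and rescales to unit noise variance. Call the result $\mathbf y$.

Given the $N$ copies of $\Ob_{kj}(r_k)$ for all $j\ne k$, every unknown interference term in $\mathbf y$ has amplitude $O(\log P)$. For the terms along $\mathbf b_{kj}$ this is immediate from \eqref{eq:good}. A term along $\mathbf b_{lj}$, $l\ne k$, is a function of the content of its layer. That content is known unless the level of the layer satisfies $p-a_{kj}\le r_{k,\tau}$, and then \eqref{eq:good} applies again. Hence
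\begin{equation}\label{eq:achint}
I(X;\mathbf y|X_k,\varphi)\le n\log P\sum_{j\ne k}F_{kj}(r_k)+o(\log P).
\end{equation}

Next apply Lemma \ref{lem:jensen} with $G=\varphi$. For inputs $X,X'$, consider the items presented to $k$ in state $\tau$ on which they differ. Let $u_\tau$ be the largest of their levels and $r_{k,\tau}$. Then $X$ and $X'$ agree on every $\Ob_{kj}(u)$. If $u_\tau>r_{k,\tau}$, a highest differing item contributes an independent summand to the difference of the noiseless outputs in each channel use of state $\tau$. By \eqref{eq:good}, this summand has density $O(P^{-(u_\tau-r_{k,\tau})}\log^2P)$. The maps are independent across channel uses, so
\[
I(X;\mathbf y|\varphi)\ge-\E\log\sum_uP^{-n\av{u-r_k}}\pi_u(X)-o(\log P).
\]
Here $u$ ranges over a fixed finite set, and $\pi_u(X)$ is the probability that $X'$ agrees with $X$ on every $\Ob_{kj}(u)$. By the law of large numbers, $-\log\pi_u(X)/(n\log P)\to\sum_jF_{kj}(u)$ in $L^1$. Subtracting \eqref{eq:achint} gives
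\[
I(X_k;\mathbf y|\varphi)\ge n\delta_k\log P-o(\log P).
\]

Draw new maps for every frame. The frames then form a memoryless interference channel whose state is known to the receivers. Independent random codebooks with single-user decoding achieve the average of this mutual information over the channels. A good realization of the maps can be fixed together with the codebooks. Thus $\D_{FRS}\subseteq\D_{dir}$.

\subsection{Proof of Proposition \ref{prop:main}: Converse}
We first note two properties of $\D_{FRS}$. It contains $(\delta_1^+,\dots,\delta_K^+)$ for every block, because setting $r_k=1$ makes $\delta_k=0$ and affects no other user. It is also convex. Indeed, take blocks with scales $c_1,c_2$, and a number $\theta\in(0,1)$ such that $\theta c_1=m_1c$ and $(1-\theta)c_2=m_2c$ for some $c>0$ and integers $m_1,m_2$. Such $\theta$ are dense. Put the two sets of states side by side, with weights multiplied by $\theta$ and $1-\theta$. Use scale $c$, with $m_1$ and $m_2$ independent copies of the respective contents. The new $\delta_k$ is the corresponding convex combination of the old ones.

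Now let $P=4^L$ with $L\ge2$, and put $\Lambda=\{0,\frac1L,\dots,1\}$. Take a code of length $n$ whose error probability is so small that the term in Fano's inequality is $O(n)$. Let $M=(M_1,\dots,M_K)$. Let $\Omega$ denote all the CSIT, and $G$ all channels and estimates. All probabilities and entropies below are conditional on $\Omega$, and the resulting bounds are averaged over $\Omega$. We write $\lesssim$ for an inequality that holds up to $O(n\log L)$.

For a complex vector $\mathbf x$ and $u\ge0$, obtain $[\mathbf x]_u$ by dividing all real and imaginary parts by $2^{\lceil uL\rceil}$ and rounding down. This quantizer has mesh between $P^{u/2}$ and $2P^{u/2}$, and $[\mathbf x]_u$ determines $[\mathbf x]_{u'}$ for $u'\ge u$. For a sequence and a vector $u=(u_1,\dots,u_n)$, we quantize the $t$-th term at level $u_t$. Write $|u|=\sum_tu_t$.

Write $\hat{\mathbf h}_{kj}=\gamma_{kj}\mathbf e_{kj}$, where $\mathbf e_{kj}$ is a unit vector determined by the known direction. Put
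\[
x_{kj}=g_{kj}\mathbf e_{kj}^H\mathbf s_j,\qquad
\boldsymbol\xi_j=\big(\mathbf s_j,(x_{kj})_{k\ne j}\big),\qquad
\mathbf z_k=\big(x_{kj},P^{-a_{kj}/2}\mathbf s_j\big)_{j\ne k,\ g_{kj}=1}.
\]
The interference at user $k$ is $\boldsymbol\theta_t^H\mathbf z_k(t)$, where $\boldsymbol\theta_t$ lists the $\gamma_{kj}(t)$ and the entries of $P^{a_{kj}/2}\tilde{\mathbf h}_{kj}(t)$. These coefficients are independent of each other and of $\Omega$. Their densities and second moments are bounded uniformly in $P$. Therefore, for every fixed $\mathbf z$,
\begin{equation}\label{eq:collision}
\E\,e^{-|\boldsymbol\theta_t^H\mathbf z|^2/2}=O\big((1+\|\mathbf z\|_\infty^2)^{-1}\big).
\end{equation}
Estimates of this type underlie aligned image sets \cite{AIS} and Kaufman's proof of the projection theorem \cite{Kaufman}. We use \eqref{eq:collision} to extract the floors.

\subsubsection{Finding the floors}
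Given message tuples $M,M'$, let $\rho_t$ be the least element of $\Lambda$ with $\|\mathbf z_k(t)-\mathbf z_k'(t)\|_\infty\le P^{\rho_t/2}$, or $1$ if there is none. For this difference, \eqref{eq:collision} is $O(P^{-\rho_t})$.

For any $\rho\in\Lambda^n$, let $\zeta_\rho=([\mathbf z_k(t)]_{\rho_t})_{t:\rho_t<1}$. Let $\beta_\rho(\zeta)$ be the probability that $\zeta_\rho$ is within $1$ of $\zeta$ in every coordinate. Then $\sum_\zeta\beta_\rho(\zeta)\le2^{O(n)}$. For the $\rho$ determined by $M$ and $M'$, the vectors $\zeta_\rho(M)$ and $\zeta_\rho(M')$ are within $1$ of each other in every coordinate. Lemma \ref{lem:jensen} gives
\[
I(M;\mathbf y_k|M_k,G)\ge-\E\log\sum_{\rho\in\Lambda^n}P^{-|\rho|}\beta_\rho(\zeta_\rho(M))-O(n).
\]
Let $r_k=r_k(M,\Omega)$ index a largest of these $(L+1)^n$ terms. Cross-entropy is at least entropy, so conditioning on $r_k$ gives
\[
-\E\log\beta_{r_k}(\zeta_{r_k})\ge H(\zeta_{r_k}|r_k)-O(n).
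\]

Let $Q$ consist of $r_1,\dots,r_K$ and all the sequences $[\boldsymbol\xi_j]_1$ and $[\mathbf z_k]_1$. By the power constraint, these integer sequences have bounded average second moment, and hence entropy $O(n)$. Thus $H(Q)=O(n\log L)$. Since $Q$ and $\zeta_{r_k}$ determine $[\mathbf z_k]_{r_k}$, we obtain
\begin{equation}\label{eq:lower}
I(M;\mathbf y_k|M_k,G)\gtrsim\E|r_k|\log P+H([\mathbf z_k]_{r_k}|Q).
\end{equation}

\subsubsection{Bounding the rate}
Let $u$ be any function of $(Q,\Omega)$ with $r_k\le u\le1$. Given $Q$, $[\mathbf s_k]_u$, $[\mathbf z_k]_u$ and $G$, the unknown part of $y_k(t)$ has power $O((1+\|\mathbf h_{kk}(t)\|^2+\|\boldsymbol\theta_t\|^2)P^{u_t})$. The Gaussian maximum-entropy bound gives
\[
I(M;\mathbf y_k|G)\lesssim\E|u|\log P+H([\mathbf s_k]_u|Q)+H([\mathbf z_k]_u|Q).
\]
Subtracting \eqref{eq:lower} and using Fano's inequality, we get
\begin{equation}\label{eq:rate}
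nR_k\lesssim\E|u-r_k|\log P+H([\mathbf s_k]_u|Q)-H([\mathbf z_k]_{r_k}|Q)+H([\mathbf z_k]_u|Q).
\end{equation}

\subsubsection{Extracting a block}
Conditioning on $Q$ leaves the transmitters nearly independent. If $f_j$ is a function of $(M_j,Q,\Omega)$ for each $j$, then data processing gives
\begin{equation}\label{eq:indep}
0\le\sum_jH(f_j|Q)-H((f_j)_j|Q)\le\sum_jH(M_j|Q)-H(M|Q)\le H(Q).
\end{equation}

For each value of $(Q,\Omega)$, define a block as follows. The states are the $n$ channel uses, with equal weights. The floors are the $r_k$, and $c=1/(n\log P)$. In state $t$, transmitter $j$ has one layer at each level $p\in\Lambda$, with content $[\boldsymbol\xi_j(t)]_p$ and beam symbols $[x_{kj}(t)]_p$. The contents of each transmitter have their conditional law given $(Q,\Omega)$, and the transmitters are made independent.

Given $Q$, the collection $\Ob_{kj}(u)$ and the part of $[\mathbf z_k]_u$ belonging to transmitter $j$ determine each other up to $O(1)$ bits per channel use. Indeed, both describe $x_{kj}(t)$ to precision $P^{u_t/2}$ and $\mathbf s_j(t)$ to precision $P^{(u_t+a_{kj})/2}$, up to constant factors. The other entries of $\boldsymbol\xi_j$ are $1$-Lipschitz functions of $\mathbf s_j$, and descriptions to precision $P^{1/2}$ or coarser are supplied by $Q$. The same relation holds between $\Ob_{jj}(u)$ and $[\mathbf s_j]_u$.

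Choose $u$ to attain the minimum in \eqref{eq:delta} for this block. Then \eqref{eq:rate} and \eqref{eq:indep} give
\[
R_k/\log P\le\E\,\delta_k^++O(\log L/L)\qquad\text{for all }k.
\]
The tuple $(\E\delta_k^+)_k$ lies in the closed convex set $\D_{FRS}$. Letting $L\to\infty$ proves $\D_{dir}\subseteq\D_{FRS}$.

\subsection{Proof of Proposition \ref{prop:main}: Number of Layers and States}
Consider a layer of transmitter $j$ at level $p$ in state $\tau$. Make its beam symbol $v_k$ constant whenever $p\le r_{k,\tau}$. This does not change \eqref{eq:delta}. Then raise $p$ to the least of the $K$ numbers
\[
1\quad\text{and}\quad\min(1,r_{k,\tau}+a_{kj}),\ k\ne j,
\]
that is at least $p$. For $k\ne j$, the value $F_{kj}(r_k)$ is unchanged. No $F_{kj}(u)$ with $u\ge r_k$ decreases, including for $k=j$. Hence no $\delta_k$ decreases. Combining the layers at each of these levels into tuples leaves $K$ layers.

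Put $r_0=1$. In each state, all item levels and floors, and the number $1$, are now values of the affine functions $r_i+\alpha-\alpha'$ of the floor vector, where $0\le i\le K$ and $\alpha,\alpha'\in\mathcal A\cup\{0\}$. Call two states equivalent if these $O(K^5)$ functions have the same order, including ties, at both floor vectors. The classes correspond to faces of an arrangement of $O(K^{10})$ hyperplanes in $\mathbb R^K$, with absolute implied constants. There are $K^{O(K)}$ faces, and each is convex.

Merge the states of each class by adding their weights, taking the weighted average of their floors, and forming tuples of corresponding layers. A minimizer $u$ of \eqref{eq:delta} for the merged block can be taken, in each state, to be the value of one of the affine functions. Use the same function in the original states of that class. This gives an admissible $u$ for the original block, with the same collections of items and the same $\av{u-r_k}$. So merging does not decrease any $\delta_k$.

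\subsection{Proof of Proposition \ref{prop:outer}}
The first inclusion follows from Appendix A. For the second, repeat Appendix B with $\Omega$ consisting of all estimates, with $\boldsymbol\xi_j=\mathbf s_j$, with constant beam symbols, and with
\[
\mathbf z_k=\Big(\sum_{j\ne k}g_{kj}\hat{\mathbf h}_{kj}^H\mathbf s_j,\ \big(P^{-a_{kj}/2}\mathbf s_j\big)_{j\ne k,\ g_{kj}=1}\Big).
\]
The first entry of $\boldsymbol\theta_t$ is now $1$, and the others are independent $\mathcal{CN}(0,\frac12)$. The bound \eqref{eq:collision} still holds, because $D\sim\mathcal{CN}(\mu,\nu)$ satisfies
\[
\E e^{-|D|^2/2}=\frac2{2+\nu}e^{-|\mu|^2/(2+\nu)}\le\frac2{2+\nu+|\mu|^2}.
\]
Moreover, $([\mathbf s_j]_u)_{j\ne k}$ determines $[\mathbf z_k]_u$ up to $O(\log(2+\sum_j\|\hat{\mathbf h}_{kj}(t)\|))$ bits in channel use $t$. The expected total is $O(n)$. Thus $H(Q)=O(n\log L)$, and \eqref{eq:rate} and \eqref{eq:indep} remain valid. Using the same observation and then \eqref{eq:indep}, we get
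\begin{align*}
H([\mathbf z_k]_{r_k}|Q)-H([\mathbf z_k]_u|Q)
&\gtrsim H\big(([\mathbf s_j]_{r_k+a_{kj}})_{j\ne k}\,\big|\,([\mathbf s_j]_u)_{j\ne k},Q\big)\\
&\gtrsim\sum_{j\ne k}\Big[H([\mathbf s_j]_{u\wedge(r_k+a_{kj})}|Q)-H([\mathbf s_j]_u|Q)\Big].
\end{align*}
Extracting a block as before gives $R_k/\log P\le\E\bar\delta_k^++O(\log L/L)$. The two properties noted at the start of Appendix B hold for $\bar\D$ by the same argument. Hence $\D_{vec}\subseteq\bar\D$.

Finally, $\bar\delta_k$ does not depend on the beam symbols. If they are constant and all qualities lie in $\{0,1\}$, the brackets in \eqref{eq:delta} and \eqref{eq:bardelta} are equal. In that case $\bar\D\subseteq\D_{FRS}$.

\subsection{Proof of Proposition \ref{prop:gap}}
\subsubsection{Upper bound}
Take a block with $0\le d_j\le\bar\delta_j$ for all $j$. We claim that for each $j$ there is $m_j\in[0,1]^{\mathcal T}$ with $r_j+m_j\le1$, $\av{m_j}\ge d_j$, and
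\begin{equation}\label{eq:base}
\av{(r_j+m_j-u)^+}\le F_j(u)\qquad\text{for all }u\ge r_j.
\end{equation}
The proof is the usual tight-set argument for polymatroids \cite{Edmonds}. It suffices to impose \eqref{eq:base} on the finite lattice of $u\ge r_j$ whose entries are the floor, a level of a layer of $j$, or $1$. Maximize $\av{m_j}$ over $m_j\ge0$ under these constraints. The constraint at $u=1$ gives $r_j+m_j\le1$.

The function $F_j$ is submodular, and the left side of \eqref{eq:base} is a sum over states. Hence the tight $u$ are closed under $\wedge$. By maximality, each state $\tau$ has a tight $u$ with $u_\tau\le r_{j,\tau}+m_{j,\tau}$. The least tight $u$ therefore satisfies $u\le r_j+m_j$. For this $u$ we have $\av{m_j}=F_j(u)+\av{u-r_j}\ge d_j$ by \eqref{eq:cut}, which proves the claim.

Say that $j$ \emph{hits} $k\ne j$ in a state if $r_k+a_{kj}<r_j+m_j/2$ there. Taking $u=r_j\vee(r_k+a_{kj})$ in \eqref{eq:base} and using \eqref{eq:load}, we get
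\[
\sum_{j\ne k}\av{m_j1_{j\text{ hits }k}}\le2\qquad\text{for every }k.
\]
For $0<\theta\le1$ and a given state, let $N(\theta)$ count the users with $m_j\ge\theta$. Let $C(\theta)$ count the pairs $(j,k)$ in which such a user $j$ hits $k$. Then
\[
\sum_jd_j\le\int_0^1\av{N(\theta)}\,d\theta\le K,\qquad\int_0^1\av{C(\theta)}\,d\theta\le2K.
\]

By Tur\'an's theorem, among the $N(\theta)$ users there are at least $N^2/(N+2C)$ of which none hits another. Run ZFBF on these users with $p_j=r_j+m_j/2$. By \eqref{eq:ZF}, each obtains at least $\theta/2$. Hence $N\le\sqrt{2d_{s,ZF}(N+2C)/\theta}$. Average over the states and integrate over $\frac1K\le\theta\le1$. The Cauchy--Schwarz inequality gives
\[
\sum_jd_j-1\le\sqrt{2d_{s,ZF}\cdot5K\ln K}.
\]

\subsubsection{TRS on a graph}
Given a graph $\Gamma$ on the users, put $a_{kj}=0$ for adjacent pairs and $a_{kj}=1$ otherwise. Let $\iota$ be its independence number. We show that $d_{s,TRS}\le2\iota$.

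By \eqref{eq:ZF}, $d_k^0$ is the length of the set of $\theta\in(0,p_k]$ that exceed $p_j$ for all active neighbors $j$. These sets are disjoint for adjacent users, so $\sum_kd_k^0\le\iota$. Only the first common layer can be nonzero. Summing \eqref{eq:TRS} over a maximal independent subset of $\mathcal S$ gives $\sum_kd_k^1\le\iota$.

\subsubsection{The graph}
We use an inner-product version of the geometric construction in \cite[Section 2.1]{AMS}, independently at every depth of a binary tree. In the rest of this subsection, constants depend only on $\varepsilon$.

Let $K=4^m$, and fix an integer $B$ with $(2B+1)^{\varepsilon/2}\ge38$. Identify the users with binary strings of length $2m$. Users with the same first $m$ bits form a \emph{group}, and each group is made a clique.

For $1\le i\le m$, a \emph{cluster of depth $i$} consists of the $N_i=K/2^{i-1}$ users with given first $i-1$ bits. Let $n_i=\lceil\log N_i/\log(2B+1)\rceil$. Give each user $j$ independent uniform labels $\mathbf x_i(j)\in\{-B,\dots,B\}^{n_i}$. Two users that first differ at bit $i\le m$ are adjacent exactly when
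\[
|\mathbf x_i(j)^T\mathbf x_i(k)|\le n_i.
\]
We show that two properties hold with probability tending to $1$.

Firstly, no $m$ users in a cluster of depth $i$ share their label $\mathbf x_i$. The failure probability is at most $N_i/m!$ for one cluster, and at most $mK/m!$ in total.

Secondly, $\iota$ is bounded. Given one label, Hoeffding's inequality bounds the probability of non-adjacency by $2e^{-n_i/(2B^4)}$. Since $N_i\ge\sqrt K$, this is at most $K^{-\eta}$ for some constant $\eta>0$ and all large $K$. Put $q=\lceil2/\eta\rceil$, and suppose that some independent set has $2^q(q+1)$ users. They lie in distinct groups. Split the set at its first non-constant bit, keep a larger part, and select one user from the other part. Do this $q$ times.

We obtain selected users $j_1,\dots,j_q$, depths $i_1<\dots<i_q\le m$, and $q+1$ remaining users, each of which first differs from $j_l$ at bit $i_l$ for every $l$. For a fixed tuple of this shape, the $q(q+1)$ non-adjacencies are independent given the labels of the $j_l$. Their joint probability is at most $K^{-2(q+1)}$, while there are at most $K^{2q+1}$ tuples. So $\iota<2^q(q+1)$ with probability at least $1-1/K$.

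Fix labels with both properties. Then $d_{s,TRS}\le C_\varepsilon=2^{q+1}(q+1)$.

\subsubsection{Induced matchings}
Fix a cluster of depth $i$, and write $n=n_i$. Consider the adjacent ordered pairs $(j,k)$ with $j$ in a specified half of the cluster and $k$ in the other half. Two such pairs $(j,k)$ and $(j',k')$ \emph{conflict} if $j$ is adjacent to $k'$ or $j'$ to $k$. In particular, pairs that share a user conflict. A conflict-free set of pairs will be called a \emph{matching}.

Classify the pairs by $\mathbf x+\mathbf y$ and $\|\mathbf x\|^2$, where $\mathbf x,\mathbf y$ are the labels of $j,k$. There are at most $(4B+1)^n(nB^2+1)$ classes. Within a class,
\[
\mathbf x^T\mathbf y'=\mathbf x^T\mathbf y+\tfrac12\|\mathbf x-\mathbf x'\|^2 ,
\]
so a conflict forces $\|\mathbf x-\mathbf x'\|^2\le4n$. The number of integer vectors of squared norm at most $4n$ is at most $e^{2n}(\sum_{z\in\mathbb Z}e^{-z^2/2})^n\le19^n$. As $\mathbf x'$ determines $\mathbf y'$, each pair conflicts with fewer than $19^nm^2$ others in its class.

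Greedy coloring of each class now partitions the pairs into $O(m^3N_i^{1+\varepsilon/2})$ matchings. Doing this for all clusters and both directions partitions all adjacent ordered pairs from different groups into $O(m^4K^{1+\varepsilon/2})$ matchings.

\subsubsection{The scheme}
Identify the users with points $(g,x)\in\mathbb F_{2^m}^2$, where $g$ is the group. Use one state for each of the $K$ lines $x=\alpha g+\beta$, and one for each matching. Give these $T=O(m^4K^{1+\varepsilon/2})$ states equal weights, and let $c=1/T$. All layers have level $1$ and constant beam symbols.

In the state of a line, each user on the line has floor $0$, and its transmitter sends a fresh uniform bit. In the state of a matching, for each pair $(j,k)$ in it, user $k$ has floor $0$ and transmitter $j$ repeats its bit from the unique line through $j$ and $k$. All other transmitters are silent, and all other floors are $1$.

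Every bit that user $k$ sees above its floor can be assigned to a different state in which $k$ sees it. Its own bits are assigned to their lines, and the bit of transmitter $j$ to the matching containing $(j,k)$. A bit is hidden by $u$ only if $u=1$ in its assigned state, so \eqref{eq:hall} holds.

Each user lies on $\sqrt K$ lines. Hence the sum DoF is $K^{3/2}/T\ge K^{1/2-\varepsilon/2-o(1)}$. For general $K$, use the largest $4^m\le K$ and add silent users adjacent to everyone. This leaves $\iota$ unchanged and completes the proof.

\subsection{Proof of Proposition \ref{prop:undec}}
A matroid on a finite set $E$ is \emph{almost entropic} if its rank function $\rk$ is a pointwise limit of functions $V\mapsto H(X_V)$, where $(X_e)_{e\in E}$ are finite-valued random variables. The set of all such limits is a closed convex cone \cite{Yeung}. Yashfe \cite[Theorem 1 and the statement following it]{Yashfe} proved that no algorithm decides whether a given matroid is almost entropic. Deleting loops and adding parallel elements do not affect this property. We may therefore assume that there are no loops and that every element has a parallel copy. Let $m=|E|\ge2$.

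Say that $k$ \emph{hears} $j$ if $a_{kj}=0$. All other qualities are $1$. The users and their demanded DoF are as follows.
\begin{itemize}
\item User $0$ demands $\rk(E)/m$ and hears nobody.
\item Each $e\in E$ has two \emph{fillers}. They demand $1-1/m$ each and hear nobody.
\item Each $e\in E$ has a \emph{marker} $\mu_e$, which demands $1/m$.
\item For each independent set $B$ and each $e\notin B$ spanned by $B$, a \emph{checker} $(B,e)$ demands $1/m$. It hears user $0$ and the markers $\mu_f$ with $f\notin B\cup e$.
\end{itemize}
The marker $\mu_e$ and the checkers $(B,e)$ are said to \emph{belong to} $e$. The marker $\mu_e$ hears the two fillers of $e$ and all users that belong to other elements. We show that the demands lie in the DoF region exactly when the matroid is almost entropic.

\subsubsection{From the matroid to a block}
Let $(X_e)$ approximate $\rk$. Use the state set $E$ with equal weights, $c=1/m$, layers at level $1$, and constant beam symbols. Transmitter $0$ sends $X_e$ in state $e$. Each filler of $e$ sends a fresh uniform bit in every state other than $e$. Each user belonging to $e$ sends one uniform bit in state $e$. The marker $\mu_e$ has floor $1$ outside state $e$, and the checker $(B,e)$ has floor $1$ outside $B\cup e$. All remaining floors are $0$.

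Fillers and markers see no interference above their floors and meet their demands. As the approximation improves, $\delta_0$ tends to $\min_V(\rk(V)+|E\setminus V|)/m=\rk(E)/m$. For a checker, let $V\subseteq B\cup e$ be the set of states with $u<1$. The left side of \eqref{eq:hall} tends to
\[
\frac{1_{e\notin V}+|B|-\rk(V)}{m}\le\frac{|(B\cup e)\setminus V|}{m}\le\av{u-r_k}.
\]
So the demands lie in $\D_{FRS}$.

\subsubsection{From a block to the matroid}
Suppose that the demands lie in $\bar\D$, and take a block that meets them up to $\epsilon$. Here $\approx$ and $\lesssim$ allow errors $O(\epsilon)$, with constants depending only on the matroid. For vectors, $u\approx u'$ means $\sum_\tau\lambda_\tau|u_\tau-u'_\tau|=O(\epsilon)$.

Let $\rho_e$ be the floor of $\mu_e$. By \eqref{eq:load},
\[
\av{\rho_e}+\sum_{j\text{ heard by }\mu_e}F_j(\rho_e)\lesssim1-1/m.
\]
By \eqref{eq:cut}, each of the two fillers $j$ of $e$ has $\av{\rho_e}+F_j(\rho_e)\gtrsim1-1/m$. Hence $\av{1-\rho_e}\approx1/m$, and $F_j(\rho_e)\approx0$ for every $j$ heard by $\mu_e$.

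For $f\ne e$, applying \eqref{eq:cut} to $\mu_f$ now gives $\av{(\rho_e-\rho_f)^+}\gtrsim1/m$. Equivalently, $\av{(1-\rho_e)\wedge(1-\rho_f)}\approx0$. Assign each state to an element $e$ for which $\rho_e$ is smallest there, and let $\chi_e$ be the indicator of the states assigned to $e$. Then $1-\rho_e$ has average $O(\epsilon)$ outside these states, so $\av{\chi_e}\ge\av{(1-\rho_e)\chi_e}\approx1/m$. Since $\sum_e\chi_e=1$, it follows that
\[
\av{\chi_e}\approx1/m,\qquad\rho_e\approx1-\chi_e.
\]

Put $\psi_e=\bigwedge_{f\ne e}\rho_f\approx\chi_e$. By subadditivity of entropy, $F_k(\psi_e)\approx0$ for every user $k$ belonging to $e$. Then \eqref{eq:cut} gives $\av{r_k\chi_e}\approx0$. Let $u_e$ be the entrywise maximum of the floors of the users belonging to $e$, so that $u_e\approx1-\chi_e$. Define
\[
X_e=\Ob_{00}(u_e),\qquad h(V)=mcH(X_V).
\]
Since $\bigwedge_eu_e\approx0$, inequality \eqref{eq:cut} for user $0$ gives $h(E)\gtrsim\rk(E)$.

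Consider a checker $k=(B,e)$, and let $B'$ be $B$ or $\emptyset$. Use $u=r_k\vee\bigwedge_{b\in B'}u_b$ in \eqref{eq:bardelta}, where an empty minimum is $1$. We have $u\ge\psi_f$ for every $f\notin B$. Hence $F_k(u)\approx0$, and $F_{\mu_f}(u)\approx0$ for every marker that $k$ hears. Also,
\[
F_{\mu_f}(r_k)\gtrsim\av{(1-r_k)\chi_f},\qquad\av{u-r_k}\approx\sum_{f\notin B'}\av{(1-r_k)\chi_f},
\]
where the first relation is \eqref{eq:cut} for $\mu_f$. Substituting into \eqref{eq:bardelta} gives
\[
\frac1m+F_0(r_k)-F_0(u)\lesssim\sum_{f\in(B\cup e)\setminus B'}\av{\chi_f}\approx\frac{1+|B\setminus B'|}{m}.
\]
The collection $\Ob_{00}(r_k)$ contains $X_e$, and $\Ob_{00}(u)$ is contained in $X_{B'}$. Therefore $h(B'\cup e)-h(B')\lesssim|B\setminus B'|$.

With $B'=B$ this says $h(B\cup e)\approx h(B)$. With $B'=\emptyset$ and $B$ a parallel copy of $e$, it says $h(e)\lesssim1$. Choosing a basis of any $V\subseteq E$ now gives $h(V)\lesssim\rk(V)$. Extending it to a basis of $E$ gives $\rk(E)\lesssim h(E)\lesssim h(V)+\rk(E)-\rk(V)$. Thus $h\approx\rk$. Letting $\epsilon\to0$ shows that the matroid is almost entropic.

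\subsection{Proof of Proposition \ref{prop:ring}}
\subsubsection{Converse for the first two parts}
Take a block with $d_k\le\bar\delta_k$ for all $k$, and put $S=\sum_kd_k$. Let $f_a(x,y)=(\min(1,x+a)-y)^+$. Substitute \eqref{eq:cut} for each neighbor into \eqref{eq:load}, and sum over $k$. This gives
\[
(\Delta+1)S\le K+\sum_{\text{edges }\{k,j\}}\Big\langle f_{a_{kj}}(r_k,r_j)+f_{a_{jk}}(r_j,r_k)-\frac{r_k+r_j}{\Delta}\Big\rangle .
\]
In a state where both $f$ terms are positive, their sum is at most $a_{kj}+a_{jk}$. In any other state we use $\min(1,x+a)-x/\Delta\le1-(1-a)/\Delta$. So each of the $K\Delta/2$ edges contributes at most
\[
\max\Big\{a_{kj}+a_{jk},\ 1-\frac{1-\max(a_{kj},a_{jk})}{\Delta}\Big\}.
\]
For equal qualities this gives the upper bound in \eqref{eq:regular}. For $\Delta=2$ and qualities at least $\frac13$, the first entry is the larger one, which proves the second part.

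\subsubsection{Achievability for the first part}
Ordinary RS attains the first term of \eqref{eq:regular}. Each user has a private part of DoF $a$, and a common part of DoF $\frac{1-a}{\Delta+1}$ that its neighbors also decode. This term is the maximum when $a\ge\frac{\Delta-1}{2\Delta-1}$.

For a bipartite graph, use $c=1$ and two states of weight $\frac12$, one for each side. Transmitter $j$ has independent symbols $w_j^p$ and $w_j^c$ with entropies $\frac12$ and $\frac a{2(\Delta+1)}$. In each state it has one layer at level $1$, with beam symbol $w_j^c$ for every neighbor. In the state of its own side, the content is $(w_j^p,w_j^c)$ and user $j$ has floor $0$. In the other state, the content is $w_j^c$ and the floor is $1-a$.

Above its floor, user $k$ sees only $w_k^p$ and $\Delta+1$ common symbols. Hiding $w_k^p$ requires $u=1$ in the state of its own side, which contributes $\frac12$ to $\av{u-r_k}$. Hiding any common symbol requires $u=1$ in the other state, which contributes $\frac a2$. Hence \eqref{eq:hall} holds, and the second term of \eqref{eq:regular} is achieved. The same argument applies if the qualities are merely at least $a$.

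\subsubsection{The cyclic ring}
Achievability is \cite[Proposition 5]{HC}. For the converse, put $\bar r_j=r_j\wedge\frac12$ and
\[
U=\sum_j\av{\bar r_j},\qquad A=\sum_jF_j(\bar r_{j-1}+a),\qquad B=\sum_jF_j(\bar r_{j+1}+b).
\]
Since $a,b\ge\frac12$, replacing $\bar r$ by $r$ changes no term of $A$ or $B$. Summing \eqref{eq:load} gives $S+U+A+B\le K$. Summing \eqref{eq:cut} for user $j$ with $u=\bar r_{j-1}+a$ gives $S\le A+Ka$.

Finally, apply \eqref{eq:bardelta} to user $j$ with $u=r_j\vee(1\wedge(\bar r_{j+1}+\bar r_{j+2}+b))$, keeping only the bracket of transmitter $j+1$. We get
\[
d_j\le F_j(\bar r_{j+1}+b)+\av{\bar r_{j+1}+\bar r_{j+2}+b-\bar r_j}-F_{j+1}(\bar r_j+a)+F_{j+1}(\bar r_{j+2}+b).
\]
Summing gives $S+A\le2B+Kb+U$. Adding the three summed inequalities with weights $1$, $\frac32$ and $\frac12$ yields $3S\le K(1+\frac{3a}2+\frac b2)-\frac U2$. Since $U\ge0$, the proof is complete.

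\begin{thebibliography}{99}
\bibitem{Yang} S. Yang, M. Kobayashi, D. Gesbert, and X. Yi, ``Degrees of freedom of time correlated MISO broadcast channel with delayed CSIT,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, 2013.
\bibitem{AIS} A. G. Davoodi and S. A. Jafar, ``Aligned image sets under channel uncertainty: Settling conjectures on the collapse of degrees of freedom under finite precision CSIT,'' \emph{IEEE Trans. Inf. Theory}, vol. 62, 2016.
\bibitem{PC} E. Piovano and B. Clerckx, ``Optimal DoF region of the $K$-user MISO BC with partial CSIT,'' \emph{IEEE Commun. Lett.}, vol. 21, 2017.
\bibitem{HC} C. Hao and B. Clerckx, ``MISO networks with imperfect CSIT: A topological rate-splitting approach,'' arXiv:1602.03768, 2016.
\bibitem{Sumset} A. G. Davoodi and S. A. Jafar, ``Sum-set inequalities from aligned image sets: Instruments for robust GDoF bounds,'' arXiv:1703.01168, 2017.
\bibitem{SymK} A. G. Davoodi and S. A. Jafar, ``Generalized degrees of freedom of the symmetric $K$-user interference channel under finite precision CSIT,'' arXiv:1601.06463, 2016.
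\bibitem{SymMIMO} A. G. Davoodi and S. A. Jafar, ``Aligned image sets and the generalized degrees of freedom of symmetric MIMO interference channel with partial CSIT,'' arXiv:1705.00769, 2017.
\bibitem{TIM} S. A. Jafar, ``Topological interference management through index coding,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, 2014.
\bibitem{NA} N. Naderializadeh and A. S. Avestimehr, ``Interference networks with no CSIT: Impact of topology,'' arXiv:1302.0296, 2013.
\bibitem{NEA} N. Naderializadeh, A. El Gamal, and A. S. Avestimehr, ``When does an ensemble of matrices with randomly scaled rows lose rank?'' arXiv:1501.07544, 2015.
\bibitem{Coherence} A. G. Davoodi and S. A. Jafar, ``Network coherence time matters: Aligned image sets and the degrees of freedom of interference networks with finite precision CSIT and perfect CSIR,'' arXiv:1705.02775, 2017.
\bibitem{TIN} C. Geng, N. Naderializadeh, A. S. Avestimehr, and S. A. Jafar, ``On the optimality of treating interference as noise,'' \emph{IEEE Trans. Inf. Theory}, vol. 61, 2015.
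\bibitem{TIMTIN} C. Geng, H. Sun, and S. A. Jafar, ``Multilevel topological interference management: A TIM-TIN perspective,'' arXiv:2102.04355, 2021.
\bibitem{AMS} N. Alon, A. Moitra, and B. Sudakov, ``Nearly complete graphs decomposable into large induced matchings and their applications,'' arXiv:1111.0253, 2011.
\bibitem{Yashfe} G. Yashfe, ``On the recognition problem for limits of entropy functions,'' arXiv:2509.06302, 2025.
\bibitem{Li} C. T. Li, ``Undecidability of network coding, conditional information inequalities, and conditional independence implication,'' arXiv:2205.11461, 2022.
\bibitem{Kaufman} R. Kaufman, ``On Hausdorff dimension of projections,'' \emph{Mathematika}, vol. 15, 1968.
\bibitem{Edmonds} J. Edmonds, ``Submodular functions, matroids, and certain polyhedra,'' in \emph{Combinatorial Structures and Their Applications}. Gordon and Breach, 1970.
\bibitem{Yeung} R. W. Yeung, \emph{Information Theory and Network Coding}. Springer, 2008.
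\end{thebibliography}

\end{document}
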